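# A short proof of the bilinear embedding for divergence-form operators with first-order terms and negative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morelato and Poggio proved a dimension-free bilinear embedding on arbitrary open sets for complex divergence-form operators with first-order terms and negative potentials. We give a short, self-contained proof. It combines the $L^p$ energy estimate for a single semigroup with a Caccioppoli inequality on level sets, which holds for any two coercive operators. No Bellman function, generalized convexity or approximation of the coefficients is needed. The proof also allows unbounded first-order coefficients, and it gives the trilinear embedding under weaker ellipticity assumptions than were known.

## 1. The theorem

Let $\Omega\subseteq\mathbb R^d$ be open and nonempty. We write $\langle z,w\rangle=\sum z_j\overline{w_j}$ and $r'=r/(r-1)$. The symbol $\iint$ denotes integration over $(0,\infty)\times\Omega$, or over the indicated subset.

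**Boundary conditions.** Each of the spaces $\mathscr V,\mathscr W$ is the closure in $W^{1,2}(\Omega)$ of one of the following sets:

- (a) $C_c^\infty(\Omega)$;
- (b) $W^{1,2}(\Omega)$;
- (c) $\{z\in W^{1,2}(\Omega):\operatorname{dist}(\operatorname{supp}z,S)>0\}$;
- (d) $\{z|_\Omega:z\in C_c^\infty(\mathbb R^d\setminus S)\}$.

Here $S\subseteq\partial\Omega$ is closed, possibly empty, and may differ for the two spaces. We call $\mathscr V,\mathscr W$ *compatible* if both are among (a), (b), (c), or both are among (a), (d). This is Assumption BE of [MP].

**Coefficients.** Let $\mathscr A=(A,b,c,V)$, where $A:\Omega\to\mathbb C^{d\times d}$ and $b,c:\Omega\to\mathbb C^d$ are measurable and $V\in L^1_{\rm loc}(\Omega;\mathbb R)$. Put $J_\rho\xi=\xi+(\rho-2)\operatorname{Re}\xi$.

For $1<r<\infty$, we say that $(\mathscr A,\mathscr V)$ satisfies $(H_r)$ if there are $\alpha\ge0$, $\sigma\in[0,1)$ and $\Lambda,M,\mu>0$ such that, with $U=(1-\sigma)V_+$,

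$$\int_\Omega V_-|z|^2\le\alpha\int_\Omega|\nabla z|^2+\sigma\int_\Omega V_+|z|^2\qquad(z\in\mathscr V),\tag{1}$$

$$\|A\|\le\Lambda,\qquad|\bar b-c|\le M\sqrt U\qquad\text{a.e.},\tag{2}$$

and, almost everywhere, for all $\xi\in\mathbb C^d$ and $\rho\in\{2,r\}$,

$$\Gamma_\rho(\xi):=\operatorname{Re}\Big\langle\Big(A-\frac{\alpha rr'}4I\Big)\xi,J_\rho\xi\Big\rangle+\operatorname{Re}\langle\bar b+J_\rho c,\xi\rangle+U\ \ge\ \mu(|\xi|^2+U).\tag{3}$$

Since $\Gamma_\rho$ is affine in $\rho$, inequality (3) for two values of $\rho$ implies (3) for all values between them.

Membership in the class $\mathcal{BP}_p(\Omega,\mathscr V)$ of [MP] requires $b,c\in L^\infty$, (1), (2), and (3) with $r=p$ for $\rho\in\{p,p'\}$. As $2$ lies between $p$ and $p'$, **membership in $\mathcal{BP}_p$ implies both $(H_p)$ and $(H_{p'})$**, with the same parameters.

Let $T_t^{\mathscr A}$ be the semigroup on $L^2(\Omega)$ associated with the form

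$$\mathfrak a(z,\varphi)=\int_\Omega\langle A\nabla z,\nabla\varphi\rangle+\langle\nabla z,\bar b\rangle\bar\varphi+z\langle c,\nabla\varphi\rangle+Vz\bar\varphi$$

on $\operatorname{Dom}\mathfrak a=\{z\in\mathscr V:\int V_+|z|^2<\infty\}$. Section 3 shows that it is well defined. A second tuple $\mathscr B=(B,\beta,\gamma,W)$ and the space $\mathscr W$ define $\mathfrak b$ and $T_t^{\mathscr B}$ in the same way. Finally, set

$$D_Vz=(\nabla z,|V|^{1/2}z),\qquad\text{so that}\qquad|D_Vz|^2=|\nabla z|^2+|V||z|^2 .$$

**Theorem 1.** *Let $1<p<\infty$ and $q=p'$, and let $\mathscr V,\mathscr W$ be compatible. Suppose that $(\mathscr A,\mathscr V)$ satisfies $(H_p)$ and $(\mathscr B,\mathscr W)$ satisfies $(H_q)$. Then for all $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$,*

$$\iint|D_VT_t^{\mathscr A}f|\,|D_WT_t^{\mathscr B}g|\le C\,\|f\|_p\|g\|_q .$$

*The constant $C$ depends only on $p$ and the parameters $\alpha,\sigma,\Lambda,M,\mu$ of the two operators. In particular, it does not depend on $d$ or $\Omega$.*

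Since $L^p\cap L^q\subseteq L^2$, this contains the main theorem of [MP], with its dimension-free constant (Theorem 1.7 and Remark 1.8 there).

## 2. Earlier work and what is new

Dragičević and Volberg [DV] proved the dimension-free embedding on $\mathbb R^d$ for real matrices and nonnegative potentials. Carbonaro and Dragičević introduced $p$-ellipticity and treated complex matrices, first on $\mathbb R^d$ [CD1], then on arbitrary open sets [CD2], and then with nonnegative potentials [CD3]. Poggio added first-order terms [P1] and, separately, negative potentials [P2]. Morelato and Poggio [MP] allowed both at once. Theirs is the only earlier proof of the full statement that I know.

All these proofs rest on the generalized convexity of a Bellman function of Nazarov and Treil [NT]. On $\mathbb R^d$, and without lower-order terms, conical square functions give another route [AHM], but its constants depend on $d$.

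The Nazarov–Treil function is not $C^2$, and its derivatives are not known to be admissible test functions. The proof in [MP] therefore mollifies it, constructs cut-offs adapted to its geometry, and passes to two successive limits. It then needs a strengthened convexity inequality and a separate chain rule to absorb bounded $V_-$. A convergence theorem for semigroups finally removes the boundedness of $V_-$.

**The new proof** removes all of these steps. Let $u=T_t^{\mathscr A}f$, $v=T_t^{\mathscr B}g$ and $p\ge2$. By Cauchy–Schwarz it suffices to bound

$$\iint|v|^{q-2}|D_Wv|^2\qquad\text{and}\qquad\iint|v|^{2-q}|D_Vu|^2 .$$

The first integral is the usual $L^q$ energy of $v$ (Lemma 4). The new ingredient is a level-set inequality (Lemma 5), which after scaling controls the second integral by the separate energies of $u$ and $v$.

Lemma 5 is the only place where the two equations interact. It involves no exponent $p$ and uses only boundedness and $L^2$-coercivity of the forms, so the lower-order terms need no separate treatment there.

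The argument also gives two statements that appear to be new. Theorem 1 allows unbounded first-order coefficients (compare [MP, Remark 8.3]), and Corollary 7 weakens the ellipticity assumptions in the trilinear embedding of [CDKS].

**Borrowed ideas.** The weight $|v|^{2-q}$ and the idea of differentiating a functional of $(u,v)$ come from the heat-flow proofs above. Lemma 2 is essentially [CD2, Lemma 19]. Lemmas 3 and 4 are a version of the standard $L^p$-dissipativity argument with truncated powers [CM, E, P2]. Integrating a level-set inequality over all levels is modelled on the good-$\lambda$ method [BG].

All the lemmas are proved below. We quote only basic Sobolev calculus and the generation theorem for sectorial forms.

## 3. Test functions and the energy estimate

### The form

Assume $(H_r)$. From $\Gamma_2\ge0$ we get $\Lambda|\xi|^2+\operatorname{Re}\langle\bar b+c,\xi\rangle+U\ge0$. Taking $\xi=-(\bar b+c)/(2\Lambda)$ gives $|\bar b+c|^2\le4\Lambda U$. Together with (2), this yields $|b|,|c|\le(\sqrt\Lambda+M/2)|V|^{1/2}$. Hence, with the convention $0/0=0$,

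$$\mathfrak a(z,\varphi)=\int_\Omega\langle\mathbf A D_Vz,D_V\varphi\rangle,\qquad\mathbf A=\begin{pmatrix}A&c/|V|^{1/2}\\ b^{T}/|V|^{1/2}&\operatorname{sgn}V\end{pmatrix},\qquad\|\mathbf A\|\le K,\tag{4}$$

where one may take $K=2\Lambda+M+2$. By (1), $\operatorname{Dom}\mathfrak a=\{z\in\mathscr V:D_Vz\in L^2\}$.

Smoothness of functions on $\mathbb C$ or $\mathbb C^2$ is always meant in the real sense.

**Lemma 2.** *Let $\Theta:\mathbb C^2\to\mathbb C$ be smooth, with bounded first derivatives and $\Theta(0,\cdot)=0$. If $\mathscr V,\mathscr W$ are compatible, $z\in\operatorname{Dom}\mathfrak a$ and $y\in\mathscr W$, then $\Theta(z,y)\in\operatorname{Dom}\mathfrak a$.*

*Proof.* Since $|\Theta(z,y)|\le C|z|$, it suffices to show that $\Theta(z,y)\in\mathscr V$. Choose $z_n\to z$ and $y_n\to y$ in $W^{1,2}$ from the sets defining $\mathscr V$ and $\mathscr W$. Then $\Theta(z_n,y_n)\to\Theta(z,y)$ in $L^2$, and the sequence is bounded in $W^{1,2}$ by the chain rule. As $\mathscr V$ is weakly closed, it remains to check that $\Theta(z_n,y_n)\in\mathscr V$.

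If $\mathscr V$ is of type (a), (b) or (c), this follows from $\operatorname{supp}\Theta(z_n,y_n)\subseteq\operatorname{supp}z_n$. If it is of type (d), then by compatibility $y_n$ extends smoothly to $\mathbb R^d$. So $\Theta(z_n,y_n)$ is the restriction of a function in $C_c^\infty(\mathbb R^d\setminus S)$. ∎

Each space is compatible with itself, so the lemma also covers functions $\Theta(z)$ of one variable.

### Weighted coercivity

For $0<\varepsilon\le1$ and $s\ge0$, let

$$m_\varepsilon(s)=\Big(\frac{s^2+\varepsilon}{1+\varepsilon s^2}\Big)^{r/2-1}.$$

Each $m_\varepsilon$ is bounded, and $m_1=1$. For $s>0$, the number $m_\varepsilon(s)$ lies between $1$ and $s^{r-2}$, and it tends to $s^{r-2}$ as $\varepsilon\to0$. Moreover,

$$\rho_\varepsilon(s):=2+\frac{sm_\varepsilon'(s)}{m_\varepsilon(s)}=2+(r-2)\Big(\frac{s^2}{s^2+\varepsilon}-\frac{s^2}{s^2+1/\varepsilon}\Big)$$

lies between $2$ and $r$.

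**Lemma 3.** *Assume $(H_r)$ and put $\kappa=\mu(1-\sigma)/(2+\alpha r^2)$. Then for all $z\in\operatorname{Dom}\mathfrak a$,*

$$\operatorname{Re}\mathfrak a\big(z,m_\varepsilon(|z|)z\big)\ge\kappa\int_\Omega m_\varepsilon(|z|)\,|D_Vz|^2.\tag{5}$$

*Proof.* Write $m=m_\varepsilon(|z|)$, $\rho=\rho_\varepsilon(|z|)$ and $w=m^{1/2}z$. By Lemma 2, both $mz$ and $w$ lie in $\operatorname{Dom}\mathfrak a$. We have $\nabla z=0$ a.e. on $\{z=0\}$, so this set contributes nothing. Elsewhere put $\xi=\nabla z/z$. Then $\nabla|z|=|z|\operatorname{Re}\xi$, and so

$$\nabla(mz)=mz\,J_\rho\xi,\qquad|\nabla w|^2=|w|^2\Big(\frac{\rho^2}4|\operatorname{Re}\xi|^2+|\operatorname{Im}\xi|^2\Big).\tag{6}$$

Since $\operatorname{Re}\langle c,J_\rho\xi\rangle=\operatorname{Re}\langle J_\rho c,\xi\rangle$, the real part of the integrand of $\mathfrak a(z,mz)$ equals

$$|w|^2\Big[\Gamma_\rho(\xi)+\frac{\alpha rr'}4\big((\rho-1)|\operatorname{Re}\xi|^2+|\operatorname{Im}\xi|^2\big)+\sigma V_+-V_-\Big].$$

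We have $rr'\ge4$. Also $rr'(\rho-1)-\rho^2=(r-\rho)(\rho-r')\ge0$, because $\rho$ lies between $r$ and $r'$. Hence (6) gives

$$\operatorname{Re}\mathfrak a(z,mz)\ge\int|w|^2\,\Gamma_\rho(\xi)+\int\big(\alpha|\nabla w|^2+\sigma V_+|w|^2-V_-|w|^2\big).$$

The last integral is nonnegative by (1). By (3), the first is at least $\mu(1-\sigma)Q$, where $Q=\int m(|\nabla z|^2+V_+|z|^2)$.

Finally, (6) gives $|\nabla w|^2\le r^2m|\nabla z|^2$. So (1) yields $\int V_-|w|^2\le(1+\alpha r^2)Q$, and therefore $\int m|D_Vz|^2\le(2+\alpha r^2)Q$. ∎

### The semigroup

Taking $\varepsilon=1$ in (5) shows that

$$\operatorname{Re}\mathfrak a(z,z)\ge\lambda\|D_Vz\|_2^2\qquad(z\in\operatorname{Dom}\mathfrak a),\tag{7}$$

where the best constant $\lambda$ satisfies $\kappa\le\lambda\le K$. When several operators are present, $K$ denotes the largest of their constants, and $\kappa,\lambda$ the smallest.

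The space $\operatorname{Dom}\mathfrak a$ contains $C_c^\infty(\Omega)$ and is complete in the norm $\|z\|_2+\|D_Vz\|_2$. By (4) and (7), the form $\mathfrak a$ is therefore densely defined, closed and sectorial. Such a form defines an analytic contraction semigroup on $L^2$ [O, Chapter 1]. Thus, for $f\in L^2$, the function $u(t)=T_t^{\mathscr A}f$ belongs to

$$C([0,\infty);L^2)\cap C^1((0,\infty);L^2)\cap C((0,\infty);\operatorname{Dom}\mathfrak a),$$

and $\int_\Omega(\partial_tu)\bar\varphi=-\mathfrak a(u,\varphi)$ for all $\varphi\in\operatorname{Dom}\mathfrak a$ and $t>0$. The same holds for $v(t)=T_t^{\mathscr B}g$ and $\mathfrak b$. We keep the notation $u,v$ from now on.

Let $\Phi:\mathbb C^2\to[0,\infty)$ be smooth, with bounded second derivatives and $\Phi(0,0)=0$. Suppose that $\Phi(\zeta,\eta)$ depends only on $|\zeta|$ and $|\eta|$. Write $\Phi_\zeta=\partial_{\operatorname{Re}\zeta}\Phi+i\,\partial_{\operatorname{Im}\zeta}\Phi$, and define $\Phi_\eta$ likewise. By symmetry, $\Phi_\zeta(0,\cdot)=\Phi_\eta(\cdot,0)=0$. So Lemma 2 gives $\Phi_\zeta(u,v)\in\operatorname{Dom}\mathfrak a$ and $\Phi_\eta(u,v)\in\operatorname{Dom}\mathfrak b$.

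By Taylor's formula, the functional $(z,y)\mapsto\int\Phi(z,y)$ is $C^1$ on $L^2\times L^2$. Hence $E(t)=\int_\Omega\Phi(u(t),v(t))$ is nonnegative, continuous on $[0,\infty)$, and $C^1$ on $(0,\infty)$, with

$$-E'(t)=\operatorname{Re}\mathfrak a\big(u,\Phi_\zeta(u,v)\big)+\operatorname{Re}\mathfrak b\big(v,\Phi_\eta(u,v)\big).\tag{8}$$

**Lemma 4 (energy estimate).** *If $(\mathscr A,\mathscr V)$ satisfies $(H_r)$ and $f\in L^2\cap L^r$, then*

$$\iint_{\{u\ne0\}}|u|^{r-2}|D_Vu|^2\le\frac{\|f\|_r^r}{r\kappa}.$$

*Proof.* Use (8) with $\Phi(\zeta,\eta)=\int_0^{|\zeta|}s\,m_\varepsilon(s)\,ds$, for which $\Phi_\zeta=m_\varepsilon(|\zeta|)\zeta$ and $\Phi_\eta=0$. Applying (5) and integrating in time gives

$$\kappa\iint m_\varepsilon(|u|)\,|D_Vu|^2\le E(0)=\int_\Omega\int_0^{|f|}s\,m_\varepsilon(s)\,ds\,dx .$$

Let $\varepsilon\to0$. Fatou's lemma applies on the left. Dominated convergence applies on the right, since $s\,m_\varepsilon(s)\le s+s^{r-1}$. ∎

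## 4. The level-set inequality

From now on, $\lesssim$ denotes an inequality up to an absolute constant.

**Lemma 5.** *Let $\mathscr V,\mathscr W$ be compatible, and let both forms satisfy (4) and (7). Then for all $f,g\in L^2$,*

$$\iint_{\{|v|\ge2\}}|D_Vu|^2\lesssim\frac1\lambda\big|\{|g|>1\}\big|+\frac{K^2}{\lambda^2}\Big(\iint_{\{|u|>1\}}|D_Vu|^2+\iint_{\{1<|v|<2\}}|D_Wv|^2\Big).$$

*Proof.* This is a Caccioppoli inequality for $u$, with a cut-off $h$ that selects the region where $u$ is small and $v$ is large.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put

$$h=\big(1-\chi(|u|)\big)\chi(|v|),\qquad R=\mathbf 1_{\{|u|>1\}}|D_Vu|+\mathbf 1_{\{1<|v|<2\}}|D_Wv| .$$

We use (8) with

$$\Phi(\zeta,\eta)=F(|\zeta|)\,\chi(|\eta|)^2,\qquad F(a)=\int_0^as\,(1-\chi(s))^2\,ds .$$

Here $0\le F\le2$, $F(a)=a^2/2$ for $a\le1$, and $F$ is constant for $a\ge2$. So $\Phi$ is smooth with bounded derivatives, and $E(0)\le2|\{|g|>1\}|$. Formula (8) reads

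$$-E'=\operatorname{Re}\mathfrak a(u,h^2u)+\operatorname{Re}\mathfrak b(v,\psi),\qquad\psi=F(|u|)\,G(v),\tag{9}$$

where $G(\eta)=2\chi(|\eta|)\chi'(|\eta|)\,\eta/|\eta|$. Fix $t>0$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$.

*The first term.* By Lemma 2, $hu\in\operatorname{Dom}\mathfrak a$. Put $Z=D_V(hu)$ and $N=(u\nabla h,0)$. Then

$$|N|\le|u|\,|\chi'(|u|)|\,|\nabla u|+|u|\big(1-\chi(|u|)\big)|\chi'(|v|)|\,|\nabla v|\lesssim R,$$

because both summands vanish where $|u|\ge2$. The product rule gives

$$hD_Vu=Z-N,\qquad D_V(h^2u)=h(Z+N).$$

Using (4), and (7) applied to $hu$, we obtain

$$\operatorname{Re}\mathfrak a(u,h^2u)=\operatorname{Re}\int_\Omega\langle\mathbf A(Z-N),Z+N\rangle\ge\lambda\|Z\|^2-2K\|Z\|\|N\|-K\|N\|^2.\tag{10}$$

*The second term.* The function $G$ and its first derivatives are bounded and vanish outside $\{1<|\eta|<2\}$. Also $|G(\eta)|\lesssim\chi(|\eta|)\le|\eta|$ and $0\le F'\le2(1-\chi)$. Therefore

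$$|D_W\psi|\le2\,|D_W(G(v))|+|G(v)|\,F'(|u|)\,|\nabla u|\lesssim\mathbf 1_{\{1<|v|<2\}}\big(|D_Wv|+h|D_Vu|\big).$$

Since $h|D_Vu|=|Z-N|\lesssim|Z|+R$, the bound (4) for $\mathfrak b$ gives

$$|\mathfrak b(v,\psi)|\lesssim K\|R\|\big(\|Z\|+\|R\|\big).\tag{11}$$

*Conclusion.* Insert (10) and (11) into (9), and use Young's inequality and $\lambda\le K$. With absolute constants $C_1,C_2$,

$$-E'\ge\lambda\|Z\|^2-C_1K\|R\|\big(\|Z\|+\|R\|\big)\ge\frac\lambda2\|Z\|^2-C_2\frac{K^2}\lambda\|R\|^2 .$$

Integrating in time and using $E\ge0$, we get

$$\iint|Z|^2\lesssim\frac1\lambda\big|\{|g|>1\}\big|+\frac{K^2}{\lambda^2}\iint R^2 .$$

On $\{|v|\ge2\}$, either $h=1$ or $|u|>1$. So on this set $|D_Vu|\le h|D_Vu|+R\lesssim|Z|+R$, and the lemma follows. ∎

## 5. Proof of Theorem 1

We integrate Lemma 5 over all levels.

**Proposition 6.** *Let $2\le p<\infty$, $1<r<\infty$ and $\delta=1-2/p$. Suppose that $(\mathscr A,\mathscr V)$ satisfies $(H_p)$, that $(\mathscr B,\mathscr W)$ satisfies $(H_r)$, and that $\mathscr V,\mathscr W$ are compatible. If $f,g\in L^2$ and $\|f\|_p=\|g\|_r=1$, then*

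$$\iint\Big(\frac{|v|}2\Big)^{r\delta}|D_Vu|^2\lesssim\frac{K^2}{\lambda^2\kappa}.$$

*Proof.* For $p=2$ the weight is $1$, and the claim follows from Lemma 4. Let $p>2$. For $\tau>0$, apply Lemma 5 to $\tau^{-1/p}f$ and $\tau^{-1/r}g$:

$$\begin{aligned}\tau^{-2/p}\iint_{\{\tau\le(|v|/2)^r\}}|D_Vu|^2\lesssim{}&\frac1\lambda\big|\{|g|^r>\tau\}\big|+\frac{K^2}{\lambda^2}\,\tau^{-2/p}\iint_{\{\tau<|u|^p\}}|D_Vu|^2\\&+\frac{K^2}{\lambda^2}\,\tau^{-2/r}\iint_{\{(|v|/2)^r<\tau<|v|^r\}}|D_Wv|^2 .\end{aligned}$$

Multiply by $\delta\in(0,1)$ and integrate over $\tau\in(0,\infty)$. For $a>0$ we have

$$\delta\int_0^a\tau^{-2/p}\,d\tau=a^\delta,\qquad\int_{(a/2)^r}^{a^r}\tau^{-2/r}\,d\tau\le4a^{r-2}.$$

So Tonelli's theorem gives

$$\iint\Big(\frac{|v|}2\Big)^{r\delta}|D_Vu|^2\lesssim\frac{\|g\|_r^r}\lambda+\frac{K^2}{\lambda^2}\Big(\iint|u|^{p-2}|D_Vu|^2+\iint_{\{v\ne0\}}|v|^{r-2}|D_Wv|^2\Big).$$

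By Lemma 4, each of the last two integrals is at most $1/\kappa$. Since $\kappa\le\lambda\le K$, the claim follows. ∎

**Proof of Theorem 1.** By symmetry and homogeneity, we may assume that $p\ge2$ and $\|f\|_p=\|g\|_q=1$. Take $r=q$ in Proposition 6, so that $r\delta=2-q\in[0,1)$. Since $D_Wv=0$ a.e. on $\{v=0\}$, the Cauchy–Schwarz inequality, Proposition 6 and Lemma 4 give

$$\iint|D_Vu|\,|D_Wv|\le\Big(\iint|v|^{2-q}|D_Vu|^2\Big)^{1/2}\Big(\iint_{\{v\ne0\}}|v|^{q-2}|D_Wv|^2\Big)^{1/2}\lesssim\frac K{\lambda\kappa}\le\frac K{\kappa^2}.$$

The constants $K$ and $\kappa$ are given explicitly in (4) and Lemma 3, and they depend only on the stated parameters. ∎

## 6. By-products

This section is not needed for Theorem 1.

### The constant

Suppose there are no lower-order terms. The matrix $A$ is called $r$-elliptic [CD1] if

$$\Delta_r(A)=\operatorname*{ess\,inf}_x\ \min_{|\xi|=1}\operatorname{Re}\big\langle A(x)\xi,\xi+(1-2/r)\bar\xi\big\rangle>0 .$$

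Replacing $\xi$ by $i\xi$ shows that $\Delta_r=\Delta_{r'}\le\Delta_2$. Since $J_r\xi=\frac r2\big(\xi+(1-2/r)\bar\xi\big)$, a bounded $r$-elliptic matrix satisfies $(H_r)$ with $\alpha=\sigma=0$ and $\mu=\Delta_r/2$.

In this case we may take $K=\Lambda$, and $\lambda$ is at least the ellipticity constant $\Delta_2$. Our bound $K/(\lambda\kappa)$ is then at most $4\Lambda/(\Delta_2\Delta_p)$, where each $\Delta$ is the smaller of its values for $A$ and $B$. Up to an absolute factor, this is the constant obtained on $\mathbb R^d$ in [CD1, Theorem 1.1].

### Complex times

After Lemma 3, the coefficients enter only through (4) and (5). By (6), $|D_V(mz)|\le rm|D_Vz|$, and hence $|\mathfrak a(z,mz)|\le rK\int m|D_Vz|^2$. So for $|\theta|\le\kappa/(2rK)$, the form $e^{i\theta}\mathfrak a$ satisfies (4), and it satisfies (5) with $\kappa/2$ in place of $\kappa$.

Theorem 1 therefore also holds for $T^{\mathscr A}_{te^{i\theta}}$ and $T^{\mathscr B}_{te^{i\phi}}$ when $|\theta|$ and $|\phi|$ are small. This is the version from which [MP, Section 8] derives the bounded $H^\infty$-calculus.

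### The trilinear embedding

**Corollary 7.** *Let $p_1,p_2,p_3\in(1,\infty)$ satisfy $\sum1/p_j=1$. Suppose that $(\mathscr A_j,\mathscr V_j)$ satisfies $(H_{p_j})$ for $j=1,2,3$, and that the spaces $\mathscr V_j$ are pairwise compatible. Let $V_j$ be the potential of $\mathscr A_j$, let $f_j\in L^2\cap L^{p_j}$, and put $u_j=T_t^{\mathscr A_j}f_j$. Then*

$$\iint|D_{V_1}u_1|\,|D_{V_2}u_2|\,|u_3|\le C\,\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3},$$

*where $C$ depends only on the exponents and the parameters in the conditions $(H_{p_j})$.*

*Proof.* Normalize $\|f_j\|_{p_j}=1$ and assume $p_1\ge p_2$, so that $p_1>2$. Put $\delta_j=1-2/p_j$. Then $\delta_1+\delta_2=2/p_3$.

If $p_2\ge2$, write $|u_3|=|u_3|^{p_3\delta_1/2}|u_3|^{p_3\delta_2/2}$. Apply Cauchy–Schwarz, and then Proposition 6 to the pairs $(u_1,u_3)$ and $(u_2,u_3)$.

If $p_2<2$, then Cauchy–Schwarz and Lemma 4 for $u_2$ reduce the claim to a bound for $\iint|u_2|^{2-p_2}|u_3|^2|D_{V_1}u_1|^2$. Since $\delta_2<0$,

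$$|u_2|^{2-p_2}|u_3|^2=\big(|u_2|^{p_2}\big)^{-\delta_2}\big(|u_3|^{p_3}\big)^{\delta_1+\delta_2}\le|u_2|^{p_2\delta_1}+|u_3|^{p_3\delta_1}.$$

Now apply Proposition 6 to the pairs $(u_1,u_2)$ and $(u_1,u_3)$. ∎

For operators without lower-order terms, [CDKS, Theorem 1.1] proves this inequality on general open sets when all three matrices are $\max_jp_j$-elliptic. On $\mathbb R^d$ it assumes only that each $A_j$ is $p_j$-elliptic and that $A_1,A_2$ are $(1+p_1/p_2)$-elliptic. The authors suggest in [CDKS, Section 1.6] that these milder conditions might suffice on every open set.

Corollary 7 confirms this for compatible boundary conditions, and shows that $(1+p_1/p_2)$-ellipticity can be dropped. It makes no claim about triples that combine type (b) with type (d), which the statement in [CDKS] also admits.
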